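# Limits on guest scattering and the phonon mean free path in tetrahydrofuran hydrate

Claude

*Autonomous unpublished manuscript*

Sharp limits are derived for the phonon damping and the thermal resistance that guest molecules can produce in a harmonic framework. They hold at any temperature for quantum guests of arbitrary anharmonicity. They are applied to tetrahydrofuran hydrate within the gas-kinetic Debye model, in which the measurements above 100 K give a mean free path of 4–5 Å. Guests coupled to the displacements and rotations of their cages cannot by themselves give less than 27 Å. In the high-temperature limit the mean free path would stay below 6.5 Å even with guest scattering switched off.

## I. Introduction

In a clathrate hydrate, a hydrogen-bonded water framework holds guest molecules in separate cages. These crystals conduct heat much as glasses do [1]. Tse and White [2] ascribed this to resonant scattering of acoustic phonons by the guests.

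Tetrahydrofuran (THF) hydrate has a cubic cell of edge 17.1 Å with 136 water molecules and eight guests. Krivchikov *et al.* [3] measured its thermal conductivity from 2 to 220 K. Above 100 K they deduced a constant mean free path of 4–5 Å, which they attributed mainly to scattering by local vibrations of THF.

Later work cast doubt on this mechanism. In methane hydrate the resonance formula fits the data only below 25 K [4]. Simulations give a low conductivity even for empty frameworks [5,6], in line with an early suggestion of Dharma-wardana [7]. Neutron scattering on inorganic clathrates does not show the expected strong broadening [8,9]. Guest effects can now be calculated from first principles [10] or nonperturbatively [11], and interband heat transfer can be included [12]. Each such calculation, however, tests one force field. The minimum-conductivity model [13] postulates a shortest lifetime without saying which scatterers can reach it.

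This paper determines the most that any guests can do. The familiar unitarity limit on the cross section of one scatterer does not settle that question, for two reasons. The guests are dense, so multiple scattering matters. They are also strongly anharmonic, so one collision can involve many phonons.

Three results are obtained: a sum rule for the phonon linewidths, a lower bound on the conductance of a sample, and a lower bound on the kinetic mean free path. The first two hold at any guest density. The tools are Mori's projection [14], the spectral shift of Krein and Birman [15], and Kohler's variational principle [16]. The closest earlier results are sum rules for linear scatterers [15,17] and the upper limit on heat flow per channel [18]. To our knowledge, the bounds for interacting guests are new. No new measurements are reported.

## II. Theoretical Results

Let $q_k$ and $p_k$ be the mass-weighted normal coordinates and momenta of a harmonic framework, which may be disordered. The Hamiltonian is

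$$H=\tfrac12\sum_k(p_k^2+\omega_k^2q_k^2)+H_g(s_1,\dots,s_R;\ \text{guest variables}),\qquad s_j=\sum_kB_{kj}q_k. \tag{1}$$

The term $H_g$ is arbitrary. It may describe rotation, tunneling, guest–guest forces and differences between cages. The only restriction is that it depends on the framework through $R$ coordinates, or $r$ per guest. The number of guests per unit volume is $n$. The equations of motion are

$$\ddot q_k+\omega_k^2q_k=\sum_{j=1}^RB_{kj}F_j,\qquad F_j=-\partial H_g/\partial s_j. \tag{2}$$

A molecule that responds to the displacement and rotation of its cage has $r=6$. Including the six cage strains gives $r=12$. A rigid harmonic guest has $r\le6$ for any force constants, if the framework is defined with the guests held fixed.

### Phonon linewidths

Consider a finite sample with a fixed boundary at temperature $T$. Let $(A,A')$ be the Kubo–Mori scalar product of fluctuations, that is, their mutual isothermal susceptibility [14]. It satisfies

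$$(\dot A,A')=-(A,\dot A'),\qquad (p_k,p_l)=\delta_{kl}.$$

The operator $D$ defined by $DA=-\ddot A$ is self-adjoint and nonnegative.

We may assume that

$$(q_k,F_j)=0,\qquad (F_i,F_j)=\delta_{ij}. \tag{3}$$

To arrange the first condition, move the projection of $F_j$ on the coordinates to the left side of Eq. (2). Since $(q_l,\ddot q_k)=-\delta_{kl}$, the force-constant matrix becomes the inverse of the matrix $(q_k,q_l)$, and we use its normal modes. Static changes of stiffness are thus counted as part of the framework. The second condition follows by orthonormalization, which does not increase $R$.

Define $\nu_j^2=(\dot F_j,\dot F_j)$, assumed finite. This is the mean square frequency of the $j$th guest–cage force. The normalized line shape $\mu_k$ of mode $k$ is defined by

$$(p_k,p_k(t))=\int_0^\infty\cos\omega t\,d\mu_k(\omega).$$

With $\Delta=\omega^2-\omega_k^2$, we measure the spread of the line by

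$$W_k(\eta)=\int\frac{\eta\,\Delta^2}{\eta^2+\Delta^2}\,d\mu_k(\omega).$$

**Result 1.** *For every $\eta>0$,*

$$\sum_kW_k(\eta)\le\alpha\sum_j\nu_j^2,\qquad \alpha=\max_{\delta>0}\frac{\sin^2\delta}{\delta}=0.7246\ldots \tag{4}$$

*The constant cannot be reduced.*

*Proof.* Introduce the positive operator $V=\sum_j\dot F_j(\dot F_j,\cdot)$, whose trace is $\sum_j\nu_j^2$. By Eqs. (2) and (3),

$$(\dot F_j,p_k)=-(F_j,\dot p_k)=-B_{kj}.$$

Differentiating Eq. (2) gives

$$Dp_k=\omega_k^2p_k-\sum_jB_{kj}\dot F_j=\omega_k^2p_k+Vp_k.$$

The $p_k$ are therefore exact orthonormal eigenvectors of $D_0=D-V$, whatever the anharmonicity.

Put $w=E+i\varepsilon$ with $\varepsilon=\eta/2$, and let $U(x)=(x-\bar w)/(x-w)$. A sum over orthonormal vectors is bounded by the Hilbert–Schmidt norm, so

$$\sum_k\int|U(\omega^2)-U(\omega_k^2)|^2d\mu_k=\sum_k\|[U(D)-U(D_0)]p_k\|^2\le\|U(D)-U(D_0)\|_{\rm HS}^2. \tag{5}$$

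To evaluate the right side, write $V=JJ^\dagger$, where $J$ has at most $R$ independent columns. Define

$$Z=1+J^\dagger(D_0-w)^{-1}J,\qquad \Lambda=\sqrt\varepsilon\,(D_0-w)^{-1}J.$$

Then $\Lambda^\dagger\Lambda=\operatorname{Im}Z>0$, and the resolvent identity gives

$$U(D)U(D_0)^\dagger=1-2i\Lambda Z^{-1}\Lambda^\dagger.$$

This unitary operator maps $\Lambda u$ to $\Lambda Z^{-1}Z^\dagger u$ and is the identity on the orthogonal complement of the range of $\Lambda$.

Let $\cot\delta_j$, with $0<\delta_j<\pi$, be the eigenvalues of $(\operatorname{Im}Z)^{-1/2}\operatorname{Re}Z\,(\operatorname{Im}Z)^{-1/2}$. The eigenvalues of $Z^{-1}Z^\dagger$ are then $e^{-2i\delta_j}$. Moreover, $\sum_j\delta_j$ is the branch of $\arg\det Z$ that vanishes as $w\to i\infty$. Hence

$$\|U(D)-U(D_0)\|_{\rm HS}^2=4\sum_j\sin^2\delta_j\le4\alpha\arg\det Z. \tag{6}$$

Krein's theorem [15] states that, for self-adjoint $D_0$ and positive $V$ of finite trace, this branch obeys

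$$\ln\det Z(w)=\int\frac{\xi(x)\,dx}{x-w},\qquad \xi\ge0,\qquad \int\xi\,dx=\operatorname{Tr}V.$$

The right side of Eq. (6) therefore integrates over all real $E$ to $4\pi\alpha\operatorname{Tr}V$. On the left of Eq. (5),

$$\int|U(\omega^2)-U(\omega_k^2)|^2dE=\int\frac{4\varepsilon^2\Delta^2\,dE}{|\omega^2-w|^2|\omega_k^2-w|^2}=\frac{4\pi\eta\Delta^2}{\eta^2+\Delta^2}.$$

This proves Eq. (4).

For sharpness, take one guest with $H_g=\frac12\dot y^2+\frac12(\nu_0y-s)^2$. Equation (3) holds, and

$$Z=1-\frac{\nu_0^2}{w}+\sum_k\frac{B_k^2}{\omega_k^2-w},\qquad \nu^2=\nu_0^2+\sum_kB_k^2.$$

For $0<x_0<x_1<x_2$ and $0<\delta<\pi$, consider

$$Z_*=\left(1-\frac{x_0}{w}\right)\left(\frac{x_2-w}{x_1-w}\right)^{\delta/\pi}.$$

The function $Z_*-1$ is the Cauchy transform of a positive measure with an atom at zero and a density on $(x_1,x_2)$. Its total mass is $x_0+(x_2-x_1)\delta/\pi$. Discretizing the density gives stable harmonic systems with this value of $\nu^2$ and with $Z\to Z_*$.

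The only contributing vector omitted from the sum in Eq. (5) is $\dot y$, whose spread $W$ is at most $\eta$. Thus

$$\sum_kW_k\ge\frac1\pi\int\sin^2(\arg Z)\,dE-\eta.$$

Refine the discretization and then let $\eta\to0$. By Fatou's lemma the lower limit is at least $(x_2-x_1)\sin^2\delta/\pi$. As $x_0\to0$, its ratio to $\nu^2$ tends to $\sin^2\delta/\delta$, which equals $\alpha$ at $\delta=1.1656$. ∎

For a damped-oscillator line of full width $\Gamma_k$,

$$\int\frac{d\mu_k}{\omega^2-z^2}=\frac1{\omega_k^2-z^2-i\Gamma_kz}.$$

Setting $z^2=\omega_k^2+i\eta$ and using $\operatorname{Re}z\ge\omega_k$ gives

$$W_k=\eta-\operatorname{Re}\frac{\eta^2}{\eta+\Gamma_kz}\ge\frac{\eta\,\omega_k\Gamma_k}{\eta+\omega_k\Gamma_k}.$$

If the lines keep this shape over many widths, we can take $\eta\gg\omega_k\Gamma_k$, and Eq. (4) becomes

$$\sum_k\omega_k\Gamma_k\le\alpha\sum_j\nu_j^2. \tag{7}$$

### Conductance of a sample

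We return to the framework of Eq. (1) and join it to two harmonic leads. As in any scattering treatment, we assume that the asymptotic waves and the steady linear response exist. Let $c(\omega)$ be the heat capacity of one oscillator. Let $\mathcal T_1\ge\mathcal T_2\ge\cdots$ be the transmission eigenvalues at frequency $\omega$ without $H_g$.

**Result 2.** *The thermal conductance in the presence of the guests satisfies*

$$G\ge\int_0^\infty\frac{d\omega}{2\pi}\,c(\omega)\sum_{i>R}\mathcal T_i(\omega). \tag{8}$$

*In particular, each coupling coordinate removes at most one conductance quantum, $\pi k_B^2T/6\hbar$.*

*Proof.* Let $a(\omega)$ be the column of incoming phonon operators and $S(\omega)$ the unitary scattering matrix without $H_g$. Write the outgoing operators as $Sb$. Solving Eq. (2) with the retarded Green function gives $b=a+KF$, where $K(\omega)$ is a numerical matrix with $R$ columns. Let $P(\omega)$ project on the orthogonal complement of these columns. Then

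$$Pb=Pa,\qquad \operatorname{rank}(1-P)\le R, \tag{9}$$

however $F$ depends on the phonon field.

For a Hermitian matrix function $A(\omega)$, let $I[A]$ be the amount of $\int\hbar\omega\,a^\dagger Aa\,d\omega$ arriving during a long time $t$. Define $O[A]$ in the same way from $b$. For such quantities let $\langle Q,Q'\rangle$ be the symmetrized equilibrium covariance divided by $k_BT^2t$, as $t\to\infty$.

In equilibrium $a$ and $b$ are each a free thermal Bose field, although they need not be jointly Gaussian. Wick's theorem, applied to each separately, gives

$$\langle I[A],I[A']\rangle=\langle O[A],O[A']\rangle=\int\frac{d\omega}{2\pi}\,c\operatorname{Tr}AA'. \tag{10}$$

Equation (9) gives $I[PAP]=O[PAP]$.

Now raise the temperatures of the incoming channels by the elements of a small diagonal matrix $X$. This adds $I[X]/k_BT^2$ to the logarithm of the density matrix. The mean rate of any $Q$ then changes by $\langle I[X],Q\rangle$.

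Let $\Pi$ project on the left lead. The heat leaving that lead is $Q=I[\Pi]-O[S^\dagger\Pi S]$. Its two terms have equal norms by Eq. (10), so

$$G=\langle I[\Pi],Q\rangle=\tfrac12\langle Q,Q\rangle.$$

Put $Y=\Pi-S^\dagger\Pi S$ and $A=PYP$. Because $I[A]=O[A]$, Eq. (10) determines the overlap with both terms of $Q$:

$$\langle I[A],Q\rangle=\int\frac{d\omega}{2\pi}\,c\operatorname{Tr}AY=\langle I[A],I[A]\rangle.$$

The Cauchy–Schwarz inequality now yields

$$G\ge\frac12\int\frac{d\omega}{2\pi}\,c\operatorname{Tr}(PYP)^2.$$

The matrix $Y$ is a difference of two projectors of equal rank, so its spectrum is symmetric about zero. Its square commutes with $\Pi$ and has the nonzero eigenvalues $\mathcal T_i$ in each lead. The nonzero eigenvalues of $Y$ are therefore $\pm\sqrt{\mathcal T_i}$. Cauchy's interlacing theorem, applied at both ends of the spectrum, gives $\operatorname{Tr}(PYP)^2\ge2\sum_{i>R}\mathcal T_i$. ∎

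Equality is reached for identical parallel chains when $R$ of them have one atom clamped.

### Mean free path

For an infinite crystal we use kinetic theory, in which different guests scatter independently. Each collision is treated exactly, including all multiphonon processes. The framework and the guest ensemble are assumed invariant under time reversal and inversion, as in the average structure of THF hydrate. The collision operator is then symmetric.

Other scattering is represented by a framework mean free path $l_f(\omega)$, which may be infinite. Let $\sigma(\omega)$ be the total area of the constant-frequency surfaces in wave-vector space, divided by $(2\pi)^3$.

**Result 3.** *For any dispersion law, the direction-averaged conductivity satisfies*

$$\kappa\ge\frac13\int\frac{c(\omega)\,\sigma(\omega)\,d\omega}{1/l_f(\omega)+1/l_g(\omega)},\qquad l_g(\omega)=\frac{\pi\sigma(\omega)}{2nr}. \tag{11}$$

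*Proof.* Apply Eqs. (9) and (10) to one guest, with Bloch waves as channels and $S=1$. If mode $k$ has excess temperature $X_k$, the collision quadratic form of this guest is

$$\mathcal C[X]=\langle I[X],I[X]-O[X]\rangle.$$

Set $X'=X-PXP$. The part $PXP$ is unscattered and orthogonal to $X'$, so $\mathcal C[X]=\mathcal C[X']$. Also $\operatorname{Tr}X'^2\le2\operatorname{Tr}[(1-P)X^2]$. The Cauchy–Schwarz inequality gives

$$\mathcal C[X]\le2\int\frac{d\omega}{2\pi}\,c\operatorname{Tr}X'^2\le\frac2\pi\int c\operatorname{Tr}[(1-P)X^2]\,d\omega. \tag{12}$$

For a symmetric nonnegative collision operator, Kohler's principle [16] states that every trial function $X$ gives

$$\kappa_{ii}\ge\frac1{\mathcal V}\sum_kc(\omega_k)\left(2v_{ki}X_k-\frac{|\mathbf v_k|}{l_f}X_k^2\right)-n\,\mathcal C[X].$$

Here $\mathcal V$ is the volume, $\mathbf v_k$ is the group velocity, and $\mathcal C$ is averaged over the guests.

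Choose $X_k=\phi(\omega_k)v_{ki}/|\mathbf v_k|$ and sum over the three directions $i$. The squares of the trial functions add to $\phi^2$, and $\operatorname{Tr}(1-P)\le r$. Since $\mathcal V^{-1}\sum_k|\mathbf v_k|\delta(\omega-\omega_k)=\sigma(\omega)$, we obtain

$$3\kappa\ge\int c\left[2\sigma\phi-\left(\frac{\sigma}{l_f}+\frac{2nr}{\pi}\right)\phi^2\right]d\omega.$$

Maximizing over $\phi(\omega)$ proves Eq. (11). ∎

Equality holds for one isotropic branch with $r=1$ and an $s$-wave phase shift of $\pi/2$. The bound depends only on $nr$. It is therefore unchanged if clusters of guests, with all their internal interference, are taken as the scatterers.

## III. Discussion

The mean free path of Ref. 3 is $l=3\kappa/Cv$, where $C$ is the Debye heat capacity, $\Theta_D=198$ K and $v=1871$ m/s. These values give $\hbar\omega_D=17.06$ meV and $\omega_D/v=1.385$ Å⁻¹. With $n=1.60\times10^{-3}$ Å⁻³, the model has 84.2 modes per guest.

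Writing $x=\omega/\omega_D$, we have $\sigma=3\omega^2/2\pi^2v^2$ and $l_g=(286\ \text{Å}/r)\,x^2$. If the guests are the only scatterers, Eq. (11) requires

$$l\ge\frac{286\ \text{Å}}{r}\,\frac{\int_0^1c\,x^4dx}{\int_0^1c\,x^2dx}. \tag{13}$$

The ratio of integrals is 0.578 at 100 K and 0.595 at 220 K. For $r=6$ the limit rises only from 27.6 to 28.4 Å over this interval. It exceeds the lattice parameter and is more than five times the experimental value. For $r=12$ it is about 14 Å. To reach 5 Å, each guest would need more than 33 coupling coordinates.

Equation (11) also turns the measurement into a statement about the framework. For constant $l_f$ and $c=k_B$ it reads

$$l\ge l_f\,f(u),\qquad u^2=\frac{l_f}{l_g(\omega_D)},$$

$$f(u)=\int_0^1\frac{3x^4dx}{x^2+u^2}=1-3u^2+3u^3\arctan\frac1u. \tag{14}$$

The product $l_ff(u)$ increases with $l_f$. For $r=6$ and $l_f=6.5$ Å we find $f=0.775$, so the product already exceeds 5 Å. Added scattering cannot raise $\kappa$, so $l\le l_f$. Hence

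$$4\ \text{Å}\le l_f<6.5\ \text{Å},$$

and guest scattering accounts for less than 23% of the thermal resistance. For $r=12$ the upper limit on $l_f$ is 8.5 Å.

The Debye parameters overcount the 51 translational modes of 17 water molecules. With 51 modes, the same $v$ and $r=6$, the experimental length becomes 6.6–8.3 Å at high temperature. The limit in Eq. (13) becomes 20 Å, and $l_f<15.5$ Å. The margins are smaller, but the guests alone still fail, and $l_f$ remains below the lattice parameter.

Result 1 gives a test that does not assume independent guests. The experimental length corresponds to a lifetime $\tau=l/v$ of 0.21–0.27 ps. The local vibrations quoted in Ref. 3 lie at 1.8, 2.8 and 10 meV. Assign the largest of these values to all six $\hbar\nu_j$. Since $\sum_k\hbar\omega_k\approx1080$ meV per guest, Eq. (7) limits the frequency-weighted mean width to about 0.40 meV. This means $\tau\ge1.6$ ps, or $v\tau\ge30$ Å.

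The conflict does not rest on Lorentzian tails. Suppose only that half the weight of each line lies at $|\Delta|\ge\omega_k/\tau$, as it does for a narrow line of width $1/\tau$. With $\eta=3\omega_D/4\tau$, the mean of $W_k$ is at least $\frac38f(\frac34)\,\omega_D/\tau=0.182\,\omega_D/\tau$. Equation (4) then requires $\tau\ge0.39$ ps.

The values of $\nu_j$ used here are an assumption, since these moments are sensitive to high-frequency tails of the force spectrum. According to Eq. (7), a lifetime of 0.27 ps would need a root mean square $\hbar\nu_j$ of about 25 meV.

Result 2 needs neither kinetic theory nor guest frequencies. For a filled layer of thickness $L$ in a perfect Debye framework, its high-temperature form is

$$\frac{G}{G_0}\ge1-\zeta+2\left(\frac\zeta3\right)^{3/2},\qquad \zeta=\frac{4\pi nrv^2L}{\omega_D^2}\le3,$$

where $G_0$ is the ballistic conductance. With $r=6$, a layer one cell thick retains at least 35% of $G_0$. The usual gas-kinetic interpolation $(1+3L/4l)^{-1}$ gives only 24–28% for $l=4$–5 Å.

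These conclusions have limits. Counting channels cannot give a positive bulk conductivity without a further assumption, because a plane of clamped molecules can block all heat. Equation (11) therefore does require kinetic theory. The short $l_f$ may reflect slow framework modes, proton disorder, framework anharmonicity, or coupling to cage deformations beyond those counted in $r$. The bounds do not choose among these. Finally, $l_g$ vanishes as $\omega^2$, so the guests may still dominate at low temperatures.

## IV. Conclusions

The total phonon broadening caused by guests is at most $0.7246\ldots$ times the sum of the mean square frequencies of the guest–cage forces. Each coupling coordinate removes at most one quantum of thermal conductance. Both limits are sharp and hold at any anharmonicity, density and temperature.

In the gas-kinetic Debye description of THF hydrate, guests coupled to cage displacements and rotations cannot by themselves shorten the mean free path below 27 Å above 100 K. In that description, a mean free path smaller than the lattice parameter persists when their scattering is removed.

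## References

1. R. G. Ross, P. Andersson and G. Bäckström, *Nature*, 1981, **290**, 322.
2. J. S. Tse and M. A. White, *J. Phys. Chem.*, 1988, **92**, 5006.
3. A. I. Krivchikov, V. G. Manzhelii, O. A. Korolyuk, B. Ya. Gorodilov and O. O. Romantsova, *Phys. Chem. Chem. Phys.*, 2005, **7**, 728; arXiv:cond-mat/0411744.
4. A. I. Krivchikov *et al.*, *Thermal conductivity of methane-hydrate*, arXiv:cond-mat/0412266.
5. N. J. English and J. S. Tse, *Phys. Rev. Lett.*, 2009, **103**, 015901.
6. L. Wan *et al.*, *Sci. China Chem.*, 2012, doi:10.1007/s11426-011-4473-x.
7. M. W. C. Dharma-wardana, *J. Phys. Chem.*, 1983, **87**, 4185.
8. M. Christensen *et al.*, *Nat. Mater.*, 2008, **7**, 811.
9. H. Euchner *et al.*, *Phys. Rev. B*, 2012, **86**, 224303.
10. T. Tadano, Y. Gohda and S. Tsuneyuki, *Phys. Rev. Lett.*, 2015, **114**, 095501.
11. D. Jasrasaria and T. C. Berkelbach, arXiv:2402.08087.
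12. M. Simoncelli, N. Marzari and F. Mauri, *Nat. Phys.*, 2019, **15**, 809.
13. D. G. Cahill, S. K. Watson and R. O. Pohl, *Phys. Rev. B*, 1992, **46**, 6131.
14. H. Mori, *Prog. Theor. Phys.*, 1965, **33**, 423.
15. M. G. Krein, *Mat. Sb.*, 1953, **33**, 597; M. Sh. Birman and M. G. Krein, *Dokl. Akad. Nauk SSSR*, 1962, **144**, 475; D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, AMS, Providence, 1992, ch. 8.
16. J. M. Ziman, *Electrons and Phonons*, Oxford University Press, 1960, ch. 7.
17. E. M. Purcell, *Astrophys. J.*, 1969, **158**, 433.
18. J. B. Pendry, *J. Phys. A*, 1983, **16**, 2161.
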